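\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\jv}{\langle v\rangle}
\allowdisplaybreaks

\begin{document}
\title[Boltzmann Equation with Bounded Data]{Global Existence and Uniqueness of Non-cutoff Boltzmann Equation for Bounded Data without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the non-cutoff Boltzmann equation on $\R^d$, $d\ge2$, has a global solution for every perturbation of a Maxwellian that is small in $L^2_v(L^2_x\cap L^\infty_x)$ with a Gaussian weight. No derivative, continuity or pointwise decay in $x$ is assumed. The solution is unique among small bounded weak solutions, depends Lipschitz continuously on the data and converges to equilibrium. The result covers all hard potentials and the soft potentials with $\gamma+2s>-d/2$. We also prove norm inflation in $L^2_vH^m_x$ for $0<m\le d/2$, even for nonnegative data. Hence the usual condition $m>d/2$ cannot be improved within the Sobolev scale.
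\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Near a Maxwellian, the Boltzmann equation without angular cutoff is a quasilinear hypoelliptic equation, and its data are usually taken in an algebra of continuous functions of $x$. Deng \cite{Deng} considered the problem of finding the space of least regularity in which small data give a unique global solution. He treated $L^2_vH^m_x$, $m>d/2$, for hard potentials. In this article we show that boundedness in $x$ is enough, although the Sobolev exponent itself cannot be lowered.

\subsection{Equation}
For $x,v\in\R^d$, $d\ge2$, we study
\begin{align}\label{boltz}
\T F:=(\partial_t+v\cdot\nabla_x)F=Q(F,F),\qquad
Q(G,F)=\int_{\R^d}\int_{\mathbb S^{d-1}}B\,(G'_*F'-G_*F)\,d\sigma dv_*.
\end{align}
Stars and primes indicate evaluation at $v_*$ and at
\begin{align*}
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma.
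\end{align*}

\subsection{Collision kernel}
Let $\theta$ be the angle between $v-v_*$ and $\sigma$. We take $B=|v-v_*|^\gamma b(\cos\theta)$, where $b(\cos\theta)\approx\theta^{-d+1-2s}$ on $(0,\pi/2]$ and, after the usual symmetrization, $b=0$ for $\theta>\pi/2$. Throughout,
\begin{align}\label{range}
0<s<1,\qquad \gamma>-d,\qquad \nu:=\gamma+2s>-\frac d2.
\end{align}
This contains the hard potentials $\nu\ge0$ and, for $d=3$, all inverse power laws $r^{-(p-1)}$ with $p>2$.

\subsection{Preliminary result}
Let $\mu=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $0<\beta\le\frac12$. Put $\psi=\mu^{1-\beta}$ and
\begin{align*}
\Gamma_\beta(g,f)=\mu^{-\beta}Q(\mu^\beta g,\mu^\beta f),\qquad
A_\beta f=-\Gamma_\beta(\psi,f),\qquad L_\beta f=-A_\beta f+\Gamma_\beta(f,\psi).
\end{align*}
For $F=\mu+\mu^\beta f$, equation \eqref{boltz} reads
\begin{align}\label{eq}
\T f=L_\beta f+\Gamma_\beta(f,f),\qquad f|_{t=0}=f_0.
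\end{align}
We write $\Gamma=\Gamma_\beta$ and $A=A_\beta$. With integration over $(v,v_*,\sigma)$,
\begin{align}\label{weak}
(\Gamma(g,f),h)=\int B\,g_*f\,\big((\mu'_*)^\beta h'-\mu_*^\beta h\big).
\end{align}
Here $(\cdot,\cdot)$ and $|\cdot|_2$ are the inner product and norm of $L^2_v$. Let $P$ be the orthogonal projection onto the span of $\mu^{1/2}$, $v_i\mu^{1/2}$, $|v|^2\mu^{1/2}$. Let $D$ be the completion of $C_c^\infty(\R^d)$ for the norm $N^{s,\gamma}$ of Gressman--Strain,
\begin{align*}
|f|_D^2=|\jv^{\nu/2}f|_2^2+\iint(\jv\jb{v'})^{\frac{\nu+1}2}\frac{(f'-f)^2}{\mathrm d(v,v')^{d+2s}}\1_{\mathrm d(v,v')\le1}\,dvdv',
\end{align*}
where $\mathrm d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. This is the space $H(a^{1/2})$ of \cite{Deng}. We use the following estimates from \cite[Sections 2 and 6]{GS}, which hold under \eqref{range}:
\begin{gather}
|\jv^{\gamma/2}f|_{H^s}\lesssim|f|_D\lesssim|\jv^{\nu/2}f|_{H^s},\label{F1}\\
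|f|_D^2\approx|\jv^{\nu/2}f|_2^2+\int B(\mu_*\mu'_*)^{1/2}(f'-f)^2,\label{F2}\\
|(\Gamma_{1/2}(g,f),h)|\lesssim|g|_2|f|_D|h|_D,\label{F3}\\
(A_{1/2}f,f)\ge c|f|_D^2-C|\jv^{\gamma/2}f|_2^2,\qquad -(L_{1/2}f,f)\approx|(I-P)f|_D^2.\label{F4}
\end{gather}
A fixed dilation of $v$ is an isomorphism of $D$. Indeed it changes $\mathrm d$ by a bounded factor, and $\{v':\mathrm d(v,v')\le C\}$ has measure $O(\jv^{-1})$. Since $B$ is homogeneous, \eqref{F3} holds for every $\Gamma_\beta$, and \eqref{F2} holds with any positive power of $\mu_*\mu'_*$.

A \emph{weak solution} on $[0,T]$ is a function $f\in L^\infty(0,T;L^2_{x,v})\cap L^2((0,T)\times\R^d_x;D)$ that satisfies \eqref{eq} against test functions in $C_c^\infty([0,T)\times\R^{2d})$. It is global if this holds for every $T$.

\subsection{Main result}
We measure the data by the norm
\begin{align}\label{Y}
\|f_0\|_Y:=\|f_0\|_{L^2_{x,v}}+\sup_{0\le t\le1}\|f_0(x-tv,v)\|_{L^\infty_xL^2_v}
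\ \le\ \|f_0\|_{L^2_{x,v}}+\|f_0\|_{L^2_vL^\infty_x}.
\end{align}

\begin{Thm}\label{main}
Assume $d\ge2$ and \eqref{range}. Let $0<\beta<\frac12$ and let $k>\frac d2$ be an integer. There are $\kappa,\ve_0,\ve_1,C>0$, with $C\ve_0\le\ve_1$, such that the following holds whenever $\|\jv^\kappa f_0\|_Y\le\ve_0$.

(1). Equation \eqref{eq} has a global weak solution $f\in C([0,\infty);L^2_{x,v})$ with
\begin{align}\label{mainest}
\sup_{t>0}\Big(\|f(t)\|_{L^\infty_xL^2_v}+\sum_{|\alpha|\le k}\min\{1,t\}^{(1+\frac1{2s})|\alpha|}\|\partial_x^\alpha f(t)\|_{L^2_{x,v}}\Big)\le C\|\jv^\kappa f_0\|_Y.
\end{align}
The same estimate bounds the difference of two such solutions by the difference of their data.

(2). Every weak solution $\bar f$ with datum $f_0$ and $\|\bar f\|_{L^\infty_{t,x}L^2_v}\le\ve_1$ equals $f$.

(3). $\|f(t)\|_{L^\infty_xL^2_v}\to0$ as $t\to\infty$. If $\mu+\mu^\beta f_0\ge0$, then $\mu+\mu^\beta f\ge0$.
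\end{Thm}

In the usual normalization no additional velocity weight is needed, as one sees by taking $f_0=\mu^{1/2-\beta}g_0$.

\begin{Cor}\label{cor}
Theorem \ref{main} applies to $F_0=\mu+\mu^{1/2}g_0$ whenever $\|g_0\|_{L^2_{x,v}}+\|g_0\|_{L^2_vL^\infty_x}$ is small enough.
\end{Cor}

The existence theorem of \cite{Deng} assumes $d\ge3$, $\nu\ge0$, smallness of $g_0$ in $L^2_vH^m_x$ with $m>d/2$, and smallness of a time integral of the linearized flow. Corollary \ref{cor} contains these data, and by uniqueness it gives the same solution $F$ for them. It removes the $m$ derivatives and the condition on the linearized flow, and it adds $d=2$ and soft potentials. For example, $g_0$ may be a small multiple of $\1_\Omega(x)\phi(v)$, with $\Omega$ any set of finite measure and $\phi\in L^2_v$.

The perturbative theory in Sobolev spaces goes back to \cite{GS,AMUXY}. The spatial regularity was lowered to $B^{3/2}_{2,1}$ by Morimoto--Sakamoto \cite{MS}, to the Wiener algebra $L^1_\xi L^2_v$ on the torus by Duan--Liu--Sakamoto--Strain \cite{DLSS}, and to $(L^1_\xi\cap L^p_\xi)L^2_v$, $p>3/2$, on $\R^3$ by Duan--Sakamoto--Ueda \cite{DSU}. All these data are continuous in $x$. The space of \cite{MS}, and that of \cite{DSU} for $p\ge2$, are contained in $Y$. For small weighted $L^\infty_{x,v}$ perturbations on the torus, global solutions were constructed in \cite{AMSY,SS,HST}. Uniqueness for rough solutions, not necessarily small, was proved by Henderson--Snelson--Tarfulea \cite{HST} for H\"older data without vacuum, and by Deng--Sakamoto \cite{DS} for a range of $\nu<0$, when one solution has a lower bound and logarithmic regularity in $x$.

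The closest result is that of Chen--Nguyen--Yang \cite{CNY}. For $d\ge3$ and $\nu\le0$ they prove global well-posedness without regularity, for data with pointwise polynomial decay in $x$, and their uniqueness holds in a ball of a space of regular functions. Their data may have polynomial velocity tails and lower integrability in $v$, so neither theorem contains the other. Theorem \ref{main} needs no pointwise decay in $x$, gives uniqueness among weak solutions, and covers $\nu>0$. In that range we know of no earlier global existence and uniqueness theorem for data that are discontinuous in $x$.

Two other improvements suggest themselves: to lower $m$ in $L^2_vH^m_x$, and to keep only $t=0$ in \eqref{Y}. The corresponding estimates are both false.

\begin{Thm}\label{sharp}
Assume $d\ge2$ and \eqref{range}.

(1). Let $0<m\le\frac d2$, $0<\beta\le\frac12$ and $\ve,T>0$. There is a Schwartz function $g_0\ge0$ with $\|g_0\|_{L^2_vH^m_x}\le\ve$ such that no weak solution of \eqref{eq} on $[0,T]$ with $f_0=\mu^{1/2-\beta}g_0$ satisfies $\|f\|_{L^\infty(0,T;L^2_vH^m_x)}\le1/\ve$.

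(2). There are smooth data $f_0^j\ge0$, supported in $|v|\le1$ and admissible in Theorem \ref{main}, and times $t_j\to0$, such that
\begin{align*}
\|f^j_0\|_{L^2_{x,v}}+\|f^j_0\|_{L^\infty_xL^2_v}\to0,\qquad \inf_j\|f^j(t_j)\|_{L^\infty_xL^2_v}>0.
\end{align*}
\end{Thm}

Thus the theorem of \cite{Deng} fails for $0<m\le d/2$, including the endpoint. By comparison, the local theory for cutoff soft potentials has the threshold $(d-1)/2$; see \cite{CSZ}.

\begin{Rem}
We do not treat polynomial velocity tails or $\nu\le-d/2$, and \eqref{mainest} loses a velocity weight. Theorem \ref{sharp} (1) does not exclude that nonnegative data with $m\le d/2$ have solutions in a weaker class.
\end{Rem}

The proof of Theorem \ref{main} uses energy estimates with weights that are constant along free trajectories and focus, at time $t_0$, on a ball of radius comparable to $t_0^{1+1/(2s)}$. At this scale the commutator of the weight with $Q$ is still controlled, and hypoellipticity already gives smoothness in $x$. Taking the supremum over all focal points then controls $L^\infty_xL^2_v$. The use of suprema of localized space-time norms follows Koch--Tataru \cite{KT} and Koch--Lamm \cite{KL}. After a short time the solution is small in $H^k_x$, and we continue it by Caflisch's decomposition \cite{Caf}, as is done for polynomial tails in \cite{CDL,CG,CNY}.

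\subsection{Organization of the article}
Section \ref{sec2} estimates the collision operator against the focusing weights. Section \ref{sec3} contains the linear regularizing estimate, and Section \ref{sec4} the local nonlinear theory. Theorem \ref{main} is proved in Section \ref{sec5} and Theorem \ref{sharp} in Section \ref{sec6}. Standard tools are collected in the Appendix.

\subsection{Notations}
We write $\jv=(1+|v|^2)^{1/2}$, $\|\cdot\|=\|\cdot\|_{L^2_{x,v}}$, $\partial^\alpha=\partial_x^\alpha$ and $u_\pm=\max\{\pm u,0\}$. In a mixed norm the space on the right is taken first. The variables $\xi,\eta$ are dual to $x,v$. For $\lambda\ge0$ we set
\begin{align*}
|u|_{(\lambda)}^2=|u|_D^2+\lambda^{2s}|u|_2^2,
\end{align*}
and $|\cdot|_{(\lambda)'}$ is the dual norm. Constants in $\lesssim$, $\approx$ may depend on $d,B,\beta,k$ and on exponents of velocity weights. They never depend on the parameters $R,\lambda,\zeta,\cc,W,T$ of Sections \ref{sec2}--\ref{sec4}.

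\section{Weighted estimate of the collision operator}\label{sec2}
In this section $0<\beta\le\frac12$. The functions may be taken in $C_c^\infty$, and the estimates extend by density.

\subsection{Estimate on the kernel}
Put $z=|v-v_*|$, $r=|v'-v|=z\sin\frac\theta2$ and $\chi=(z/\jb z)^\nu$. We shall apply the Cauchy--Schwarz inequality with the splitting
\begin{align*}
B=\sqrt{B_0B_1},\qquad B_0=B/\chi=b\,z^{-2s}\jb z^\nu,\qquad B_1=B\chi.
\end{align*}
Let $E=\mu_*^\rho+(\mu'_*)^\rho$, where $\rho>0$ is arbitrary and may decrease from line to line. The distances from $v$ or $v'$ to $v_*$ or $v'_*$ all lie in $[z/\sqrt2,z]$. So the ratio of any two of $\jv,\jb{v'},\jb z$ is at most $C\min\{\jb{v_*},\jb{v'_*}\}$. In the presence of $E$, these three quantities may therefore be exchanged freely.

\begin{Lem}
Let $R>0$, $m_R=\min\{1,r^2/R^2\}$ and $\Phi\ge0$. Then
\begin{align}
\iint B_0E\,g_*^2\,m_R\,d\sigma dv_*&\lesssim|g|_2^2\,\jv^\nu R^{-2s},\label{K1}\\
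\iint(B+B_1)E\,m_R\,d\sigma dv_*&\lesssim\jv^\nu R^{-2s},\label{K2}\\
\int B_1E\,\Phi(v,v')&\lesssim\iint\jb{v'}^{\nu+1}r^{-d-2s}\Phi(v,v')\,dvdv',\label{K3}\\
\int B_1E\,(h'-h)^2&\lesssim|h|_D^2.\label{K4}
\end{align}
\end{Lem}
\begin{proof}
1. Since $r\approx z\theta$, we have $\int b\,m_R\,d\sigma\lesssim(z/R)^{2s}$. This gives \eqref{K1}. It also gives \eqref{K2} for the term $\mu_*^\rho$, because $\chi$ and $\chi^2$ are locally integrable by $2\nu>-d$. The term $(\mu'_*)^\rho$ reduces to this one by the regular change of variable $v_*\mapsto v'_*$.

2. In the Carleman representation \eqref{carleman} we have $z\approx|\alpha|$ and
\begin{align*}
E\,z^{\nu+1}\chi\lesssim\jb{v'}^{\nu+1}E^{1/2}(|\alpha|/\jb\alpha)^{2\nu+1}.
\end{align*}
The last two factors have a bounded integral over any hyperplane, since $2\nu+1>-(d-1)$. This proves \eqref{K3}.

3. On $z\le1$ we have $E\lesssim\mu^{\rho/4}E^{1/2}$ and $r\le1$. By \eqref{K3}, this region contributes at most $C|\jv^{\gamma/2}h|_{H^s}^2$ to \eqref{K4}. On $z\ge1$ we have $B_1\approx B$, and we write
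\begin{align*}
E=2(\mu_*\mu'_*)^{\rho/2}+\big(\mu_*^{\rho/2}-(\mu'_*)^{\rho/2}\big)^2.
\end{align*}
The first term is handled by \eqref{F2}. The second is at most $CE^{1/2}m_1$. For it we use $(h'-h)^2\le2h'^2+2h^2$, the pre-post collisional change of variables and \eqref{K2}.
\end{proof}

\subsection{Commutator with the weights}
Fix $p=(|\nu|+1)/s$ and $N=(d+s)/2$. For $a\in\R$, $\lambda\ge0$ and $\zeta\in\R^d$, define
\begin{align}\label{omega}
\omega(v)=\jv^a\Lambda(v)^{-N},\qquad\Lambda(v)=\big(\jv^{2p}+|\lambda v+\zeta|^2\big)^{1/2}.
\end{align}
The choice $\lambda=0$, $\zeta=0$ gives all powers of $\jv$. Put
\begin{align*}
R(v)=\tfrac12\min\{\jv,\jv^p/\lambda\},\qquad V(v)^2=\lambda^{2s}+\jv^\gamma.
\end{align*}
Then $\jv^\nu R^{-2s}\lesssim V^2$ and $|Vu|_2\le|u|_{(\lambda)}$. Differentiating $\Lambda^2$ gives $|\nabla^j\omega|\lesssim R^{-j}\omega$ for $j=1,2$. If $r\le R(v)$, then $R(v')\approx R(v)$ and hence $\omega'\approx\omega$.

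\begin{Lem}\label{mult}
If $|\phi|+R|\nabla\phi|\lesssim1$, then $|\phi u|_{(\lambda)}\lesssim|u|_{(\lambda)}$. This applies to negative powers of $\jv$, and to the ratio of two weights \eqref{omega} that differ only by a bounded change of $\zeta$.
\end{Lem}
\begin{proof}
We have $(\phi'u'-\phi u)^2\lesssim(u'-u)^2+m_{R(v)}u^2$. Now apply \eqref{F2} and \eqref{K2}.
\end{proof}

\begin{Lem}\label{comm}
With $u=\omega f$,
\begin{align*}
\big|\big(\omega\Gamma(g,f)-\Gamma(g,u),h\big)\big|\lesssim|g|_2\,|Vu|_2\,|h|_{(\lambda)}.
\end{align*}
\end{Lem}
\begin{proof}
Write $e=\mu^\beta$, $\delta=\omega'/\omega-1$ and $R=R(v)$. By \eqref{weak}, we must estimate $\int Bg_*e'_*\delta\,uh'$.

1. On $r\le R$ we have $\delta=\nabla\log\omega(v)\cdot(v'-v)+O(m_R)$ and $\delta^2\lesssim m_R$. Split
\begin{align*}
e'_*h'=e'_*(h'-h)+(e'_*-e_*)h+e_*h.
\end{align*}
Since $|e'_*-e_*|\lesssim E\,m_1^{1/2}$, the first two terms contribute at most a constant times
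\begin{align*}
\Big(\int B_0Eg_*^2m_Ru^2\Big)^{1/2}\Big(\int B_1E\big((h'-h)^2+m_1h^2\big)\Big)^{1/2}\lesssim|g|_2|Vu|_2|h|_D,
\end{align*}
by \eqref{K1}, \eqref{K2} and \eqref{K4}. In the third term, the remainder $O(m_R)$ of $\delta$ contributes $O(|g|_2|Vu|_2|Vh|_2)$ in the same way.

For the linear part of $\delta$, symmetry around the axis $v-v_*$ gives
\begin{align*}
\frac1R\Big|\int_{r\le R}b\,(v'-v)\,d\sigma\Big|=\frac zR\int_{r\le R}b\sin^2\frac\theta2\,d\sigma
\lesssim\frac zR\min\Big\{1,\frac Rz\Big\}^{2-2s}\le\Big(\frac zR\Big)^s.
\end{align*}
Its contribution is therefore bounded by a constant times
\begin{align*}
\iint|g_*|\,e_*\,z^{\gamma+s}\jv^{-\nu/2}\,|Vu|\,|h|\,dv_*dv.
\end{align*}
The part $z\ge1$ is $O(|g|_2|Vu|_2|\jv^{\nu/2}h|_2)$, since there $z^{\gamma+s}\lesssim\jb z^\nu$. On $z\le1$ we have $e_*\jv^{-\nu/2}\lesssim\jv^{\gamma/2}$. Moreover $|y|^{\gamma+s}\1_{|y|\le1}\in L^{2d/(d+2s)}$, because $\nu>-d/2$. By Young's inequality its convolution with $|g|$ has $L^{d/s}$ norm $O(|g|_2)$. H\"older's inequality, the embedding $H^s\subset L^{2d/(d-2s)}$ and \eqref{F1} bound this part by $C|g|_2|Vu|_2|h|_D$.

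2. On $r>R$ put $q=\lambda r/\Lambda'$. From $\Lambda\lesssim\jb{v'_*}^p\Lambda'+\lambda r$ we get
\begin{align*}
e'_*|\delta|\lesssim E\,(1+q^N\1_{q\ge1}).
\end{align*}
Here also $r\gtrsim R(v')$, since $R$ varies slowly. By \eqref{K1}, the pre-post collisional change of variables and \eqref{K2}, the term $1$ contributes at most
\begin{align*}
\Big(\int_{r>R(v)}B_0Eg_*^2u^2\Big)^{1/2}\Big(\int_{r\gtrsim R(v')}B_1Eh'^2\Big)^{1/2}\lesssim|g|_2|Vu|_2|Vh|_2.
\end{align*}
For the other term we write $q^N=q^{s/2}q^{d/2}$ and pair $g_*$ with $h'$. Use the regular change of variable $v\mapsto v'$. The angular integral of $b\,z^{-2s}q^s\1_{q\ge1}$ is then $O((\lambda/\Lambda')^{2s})$. Since $\jb{v'}^\nu\le\Lambda'^{2s}$,
\begin{align*}
\int B_0Eg_*^2\,q^s\1_{q\ge1}\,h'^2\lesssim\lambda^{2s}|g|_2^2|h|_2^2.
\end{align*}
Next use \eqref{K3}, $q^d\1_{q\ge1}\le q^{d+2s}$ and $\jb{v'}^{\nu+1}\le\Lambda'^s$:
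\begin{align*}
\int B_1E\,q^d\1_{q\ge1}\,u^2\lesssim|u|_2^2\int\frac{\lambda^{d+2s}\,dv'}{\jb{\lambda v'+\zeta}^{d+s}}\lesssim\lambda^{2s}|u|_2^2.
\end{align*}
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{Thm}\label{weighted}
For the weights \eqref{omega}, uniformly in $\lambda$ and $\zeta$,
\begin{align}
|\omega\Gamma(g,f)|_{(\lambda)'}&\le C|g|_2|\omega f|_{(\lambda)},\label{W1}\\
(\omega Af,\omega f)&\ge c|\omega f|_{(\lambda)}^2-C\lambda^{2s}|\omega f|_2^2-C|\1_{|v|\le C}\,\omega f|_2^2.\label{W2}
\end{align}
Both remain true if $\lambda$ is increased while $\omega$ is kept fixed.
\end{Thm}
\begin{proof}
Estimate \eqref{W1} follows from \eqref{F3} and Lemma \ref{comm}. Symmetrizing \eqref{weak} gives
\begin{align*}
2(A_\beta u,u)=\int BS_\beta(u'-u)^2+\int B\Delta_\beta u^2+\int B(\mu_*-\mu'_*)u^2,
\end{align*}
where
\begin{align*}
2S_\beta=\mu_*^{1-\beta}(\mu'_*)^\beta+\mu_*^\beta(\mu'_*)^{1-\beta},\qquad
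\Delta_\beta=\big(\mu_*^\beta-(\mu'_*)^\beta\big)\big(\mu_*^{1-\beta}-(\mu'_*)^{1-\beta}\big).
\end{align*}
Clearly $S_\beta\ge S_{1/2}$. Also $\Delta_\beta\ge4\beta(1-\beta)\Delta_{1/2}$. This is the Stroock--Varopoulos inequality, and it follows from $(\int t^{-1/2})^2\le\int t^{\beta-1}\int t^{-\beta}$ on the interval between $\mu_*$ and $\mu'_*$. The last integral is $O(|\jv^{\gamma/2}u|_2^2)$ by \eqref{cancel}. Hence the first estimate in \eqref{F4} holds for $A_\beta$.

Lemma \ref{comm} with $g=\psi$ and $h=u=\omega f$ now yields $(\omega Af,u)\ge c|u|_{(\lambda)}^2-C|Vu|_2^2$. Since $\jv^\gamma=\jv^{-2s}\jv^\nu$, the part of $|\jv^{\gamma/2}u|_2^2$ outside a large ball is absorbed by $|u|_D^2$. This proves \eqref{W2}. The last assertion is immediate.
\end{proof}

\section{Regularizing estimate for linearized equation}\label{sec3}

\subsection{The space $X$}
Fix an integer $k>d/2$ and a number $n\ge0$. Set
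\begin{align}\label{param}
\vartheta=\frac s{1+2s},\quad J=\frac{|\gamma|}2+s,\quad M=\frac J\vartheta,\quad\kappa_0=pN+kM,\quad\kappa=\kappa_0+n.
\end{align}
Let $\ell=\ell(t)=t^{1+1/(2s)}$, so that $\ell^{2\vartheta}=t$. Let $W\ge1$ and $0<T\le1$. For each focal point $\cc=(t_0,x_0)\in(0,T]\times\R^d$ and $0\le j\le k$, define
\begin{align*}
\ell_\cc=W\ell(t_0),\qquad\lambda_\cc=\frac{t_0}{\ell_\cc},\qquad
\omega_{\cc,j}=\ell_\cc^{-d/2}\jv^{\kappa-jM}\Big(\jv^{2p}+\frac{|x-x_0+(t_0-t)v|^2}{\ell_\cc^2}\Big)^{-N/2}.
\end{align*}
We add one more index $\cc=\infty$, with $t_0=T$, $\lambda_\cc=0$ and $\omega_{\cc,j}=\jv^{\kappa-jM}$. For fixed $x$ and $0\le t\le t_0$, each $\omega_{\cc,j}$ is a multiple of a weight \eqref{omega} with $\lambda\le\lambda_\cc$. Moreover
\begin{align}\label{transport}
\T\omega_{\cc,j}=0,\qquad t_0\lambda_\cc^{2s}\le W^{-2s}\le1.
\end{align}
Define
\begin{gather*}
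\|u\|_{\mathcal E_\cc}^2=\sup_{t\le t_0}\|u(t)\|^2+\int_0^{t_0}\!\!\int|u|_{(\lambda_\cc)}^2\,dxdt,\qquad
\|G\|_{\mathcal S_\cc}^2=\int_0^{t_0}\!\!\int|G|_{(\lambda_\cc)'}^2\,dxdt,\\
\|f\|_X=\sup_\cc\sum_{|\alpha|\le k}\|\ell^{|\alpha|}\omega_{\cc,|\alpha|}\partial^\alpha f\|_{\mathcal E_\cc},\qquad
\|G\|_Z=\sup_\cc\sum_{|\alpha|\le k}\|\ell^{|\alpha|}\omega_{\cc,|\alpha|}\partial^\alpha G\|_{\mathcal S_\cc}.
\end{gather*}
The Banach space $X$ consists of those $f\in C([0,T];L^2_{x,v})$ with $\|f\|_X<\infty$. We also use the local averages
\begin{align*}
[g]^2=\sup_{0<t\le T}\ \sup_{x_0}\ (W\ell(t))^{-d}\int_{|x-x_0|\le W\ell(t)}|g(t,x)|_2^2\,dx.
\end{align*}
At time $t_0$ we have $\omega_{\cc,j}\gtrsim\ell_\cc^{-d/2}\jv^n$ on $|x-x_0|\le\ell_\cc$. With Sobolev's inequality on balls of radius $\ell(t)$, this gives
\begin{align}\label{emb}
\sum_{|\alpha|\le k}[\ell^{|\alpha|}\partial^\alpha f]\lesssim\|f\|_X,\qquad
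\sup_{0<t\le T}\|f(t)\|_{L^\infty_xL^2_v}\lesssim W^{d/2}\|f\|_X.
\end{align}

\subsection{Hypoellipticity of $\T+A$}

\begin{Thm}\label{linear}
The solution of $\T f+Af=G$, $f(0)=f_0$, satisfies
\begin{align*}
\|f\|_X\lesssim\|\jv^\kappa f_0\|_Y+\|G\|_Z,
\end{align*}
uniformly in $W$ and $T$.
\end{Thm}
\begin{proof}
The solution exists by Section \ref{lintheory}. Mollification in $x$ commutes with the equation. It does not increase the norms of $Y$ and $Z$, which are translation invariant. By lower semicontinuity we may thus assume $\jv^\kappa\partial^\alpha f\in C_tL^2_{x,v}\cap L^2_{t,x}D$ for all $\alpha$. Then all quantities below are finite.

Fix $\cc$, let $u_\alpha=\ell^{|\alpha|}\omega_{\cc,|\alpha|}\partial^\alpha f$, and put $\Xi=\|\jv^\kappa f_0\|_Y^2+\|G\|_Z^2$,
\begin{align*}
\mathsf e_\alpha=\|u_\alpha\|_{\mathcal E_\cc}^2,\qquad
\mathsf h_\alpha=\int_0^{t_0}\|\jv^{-J}|D_x|^\vartheta u_\alpha\|^2dt,\qquad
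\mathsf b_\alpha=|\alpha|\int_0^{t_0}\|u_\alpha\|^2\frac{dt}t,
\end{align*}
with $\mathsf b_0=0$. By \eqref{transport},
\begin{align}\label{ualpha}
\T u_\alpha=\frac{|\alpha|}{2\vartheta t}u_\alpha+H_\alpha,\qquad H_\alpha=\ell^{|\alpha|}\omega_{\cc,|\alpha|}(\partial^\alpha G-A\partial^\alpha f).
\end{align}

1. We have $u_\alpha(0)=0$ for $\alpha\ne0$, and $\|u_0(0)\|^2\lesssim\Xi$. The latter is clear for $\cc=\infty$. Otherwise we substitute $y=x-x_0+t_0v$ and use $2N>d$:
\begin{align*}
\|u_0(0)\|^2\le\ell_\cc^{-d}\int\jb{y/\ell_\cc}^{-2N}\int\jv^{2\kappa}f_0(x_0+y-t_0v,v)^2\,dv\,dy\lesssim\Xi.
\end{align*}
Pair \eqref{ualpha} with $u_\alpha$ and use \eqref{W2}. Since $t_0(1+\lambda_\cc^{2s})\le2$, Gronwall's inequality gives $\mathsf e_\alpha\lesssim\Xi+\mathsf b_\alpha$. By \eqref{W1}, also $\|H_\alpha\|_{\mathcal S_\cc}^2\lesssim\Xi+\mathsf b_\alpha$.

2. We recover Bouchut's gain of $\vartheta$ derivatives \cite{Bou} by a multiplier argument, cf.\ \cite{AHL}. Let $\varrho=|\xi|^{1/(1+2s)}$ and $\Psi(\xi,\eta)=\arctan\frac{\xi\cdot\eta}{|\xi|\varrho}$. Then $\xi\cdot\nabla_\eta\Psi\ge0$, and distinguishing $|\eta|\le\varrho$ from $|\eta|>\varrho$ gives
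\begin{align*}
|\xi|^{2\vartheta}\le2\,\xi\cdot\nabla_\eta\Psi+|\eta|^{2s}.
\end{align*}
Let $w=\jv^{-J}u_\alpha$, with Fourier transform $\widehat w$ in $(x,v)$. The operator $\T$ becomes $\partial_t-\xi\cdot\nabla_\eta$, so
\begin{align*}
\frac d{dt}\iint\Psi|\widehat w|^2+\iint(\xi\cdot\nabla_\eta\Psi)|\widehat w|^2=2\,\mathrm{Re}\iint\Psi\,\widehat{\T w}\,\overline{\widehat w}.
\end{align*}
By \eqref{F1} and the choice of $J$, multiplication by $\jv^{-J}$ maps $D$ into $H^s$ and $H^s$ into $D$. Since $\Psi$ is bounded, the operator $\jv^{-J}\Psi(D_x,D_v)\jv^{-J}$ is bounded for the norm $(\int|\cdot|_{(\lambda_\cc)}^2dx)^{1/2}$. Integrating in time and using \eqref{ualpha}, we get $\mathsf h_\alpha\lesssim\mathsf e_\alpha+\mathsf b_\alpha+\|H_\alpha\|_{\mathcal S_\cc}^2$. Therefore
\begin{align}\label{eh}
\mathsf e_\alpha+\mathsf h_\alpha\lesssim\Xi+\mathsf b_\alpha.
\end{align}

3. Let $\partial^\alpha=\partial_{x_i}\partial^{\alpha'}$. Since $\ell\,|\nabla_x\log\omega_{\cc,j}|\lesssim t/t_0$,
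\begin{align*}
u_\alpha=\ell\jv^{-M}\partial_{x_i}u_{\alpha'}+\mathsf r,\qquad\int_0^{t_0}\|\mathsf r\|^2\frac{dt}t\lesssim\mathsf e_{\alpha'}.
\end{align*}
Now take the Fourier transform in $x$ only, and let $\Theta=\ell|\xi|\jv^{-M}$. Then $\Theta^{2\vartheta}/t=|\xi|^{2\vartheta}\jv^{-2J}$. Given $\Theta_0\ge1$, we distinguish $\Theta\ge\Theta_0$ from $\Theta<\Theta_0$ to obtain
\begin{align*}
|\widehat u_\alpha|^2\le\Theta_0^{-2\vartheta}\Theta^{2\vartheta}|\widehat u_\alpha|^2+2\Theta_0^2\Theta^{2\vartheta}|\widehat u_{\alpha'}|^2+2|\widehat{\mathsf r}|^2.
\end{align*}
Hence $\mathsf b_\alpha\lesssim\Theta_0^{-2\vartheta}\mathsf h_\alpha+\Theta_0^2\mathsf h_{\alpha'}+\mathsf e_{\alpha'}$. For large $\Theta_0$ the first term is absorbed in \eqref{eh}. Induction on $|\alpha|$ gives $\mathsf e_\alpha+\mathsf h_\alpha\lesssim\Xi$ for $|\alpha|\le k$.
\end{proof}

\section{Local existence and uniqueness}\label{sec4}

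\subsection{Estimate on nonlinear term $\Gamma$}
For $\cc\ne\infty$ put $\bar\omega_\cc=\jv^{-n}\omega_{\cc,k}$. This is a bounded weight of the form \eqref{omega} with $a=pN$.

\begin{Lem}
We have
\begin{align}
\|\Gamma(g,f)\|_Z&\lesssim W^{d/2}\|g\|_X\|f\|_X,\label{B1}\\
\|\Gamma(g,\psi)\|_Z&\lesssim(T+W^{-2s})^{1/2}\|g\|_X,\label{B2}\\
\int_0^{t_0}\!\!\int|h|_2^2\,|\bar\omega_\cc(\psi+f)|_{(\lambda_\cc)}^2\,dxdt&\lesssim\big(T+W^{-2s}+W^d\|f\|_X^2\big)[h]^2.\label{B3}
\end{align}
\end{Lem}
\begin{proof}
Fix $\cc$ and $t\le t_0$, and write $\lambda=\lambda_\cc$. Let $\omega$ be one of the weights $\omega_{\cc,j}$, $\bar\omega_\cc$. On a cube $\mathcal Q\subset\R^d_x$ of side at most $W\ell(t)$, Lemma \ref{mult} shows that $|\omega u|_{(\lambda)}$ changes by a bounded factor when $\omega$ is frozen at the center of $\mathcal Q$. So on $\mathcal Q$ we may use Sobolev inequalities for functions with values in a fixed Hilbert space.

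1. Tile $\R^d$ by cubes $\mathcal Q$ of side $\ell(t)$. Let $|\alpha_1|+|\alpha_2|=j\le k$ and $\omega=\omega_{\cc,j}$. On the unit cube, $H^{k-|\alpha_1|}\cdot H^{|\alpha_1|}\subset L^2$ because $k>d/2$. After rescaling,
\begin{align*}
\int_{\mathcal Q}\ell^{2j}|\partial^{\alpha_1}g|_2^2\,|\omega\partial^{\alpha_2}f|_{(\lambda)}^2dx
\lesssim\Big(\sum_{|\alpha|\le k}\ell^{-d}\int_{\mathcal Q}|\ell^{|\alpha|}\partial^\alpha g|_2^2dx\Big)\sum_{|\alpha|\le j}\int_{\mathcal Q}|\ell^{|\alpha|}\omega\partial^\alpha f|_{(\lambda)}^2dx.
\end{align*}
The first factor is $O(W^d\|g\|_X^2)$ by \eqref{emb}. In the second, Lemma \ref{mult} lets us replace $\omega$ by $\omega_{\cc,|\alpha|}$. Sum over $\mathcal Q$ and integrate in $t$. With Leibniz's rule and \eqref{W1}, this proves \eqref{B1}. The same argument with $L^2\cdot H^k\subset L^2$ and $\omega=\bar\omega_\cc$ bounds the contribution of $f$ to \eqref{B3}.

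2. Let $\cc\ne\infty$. We have $\int\omega^2dx\lesssim\jv^{2\kappa}$ and $|\nabla_v\omega|\lesssim(1+\lambda)\omega$. Interpolation between $L^2_v$ and $H^1_v$, together with \eqref{F1}, gives $\int|\omega\psi|_{(\lambda)}^2dx\lesssim1+\lambda^{2s}$. Tiling now by cubes of side $W\ell(t)$, we find
\begin{align*}
\int|h|_2^2\,|\omega\psi|_{(\lambda)}^2\,dx\lesssim[h]^2(1+\lambda^{2s}).
\end{align*}
By \eqref{transport}, the time integral is $O((T+W^{-2s})[h]^2)$. This completes \eqref{B3}. Taking $h=\ell^{|\alpha|}\partial^\alpha g$ and using \eqref{W1}, we obtain the bound in \eqref{B2} for $\cc\ne\infty$. For $\cc=\infty$, \eqref{W1} directly gives the bound $CT^{1/2}\|g\|_X$.
\end{proof}

\subsection{The local solution}

\begin{Thm}\label{local}
There is $\ve_1>0$ with the following property. For every $n\ge0$ one can choose $W,T,\ve,C$ such that, if $\|\jv^\kappa f_0\|_Y\le\ve$, then \eqref{eq} has a solution on $[0,T]$ with
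\begin{align*}
\|f\|_X\le C\|\jv^\kappa f_0\|_Y,\qquad\|f\|_{L^\infty_{t,x}L^2_v}\le\ve_1.
\end{align*}
The map $\jv^\kappa f_0\mapsto f$ is Lipschitz from $Y$ to $X$. On any interval $[0,T']\subset[0,T]$, $f$ is the only weak solution with $L^\infty_{t,x}L^2_v$ norm at most $\ve_1$. If $\psi+f_0\ge0$, then $\psi+f\ge0$.
\end{Thm}
\begin{proof}
1. Map $g\in X$ to the solution of $\T f+Af=\Gamma(g,\psi)+\Gamma(g,g)$, $f(0)=f_0$. By Theorem \ref{linear}, \eqref{B1} and \eqref{B2},
\begin{align*}
\|f\|_X\le C_1\big(\|\jv^\kappa f_0\|_Y+(T+W^{-2s})^{1/2}\|g\|_X+W^{d/2}\|g\|_X^2\big),
\end{align*}
with $C_1$ independent of $W,T$, and the corresponding estimate holds for differences. First choose $T+W^{-2s}$ small, and then $W^{d/2}\ve$ small. The map is a contraction on the ball of radius $2C_1\ve$. This gives existence and Lipschitz dependence, and \eqref{emb} gives the bound in $L^\infty_{t,x}L^2_v$.

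2. Let $\bar f$ be a weak solution with the same datum and $\|\bar f\|_{L^\infty_{t,x}L^2_v}\le\ve_1$. By \eqref{F3}, $\T\bar f\in L^2_{t,x}D'$, so Lemma \ref{chain} applies. The difference $h=\bar f-f$ has $[h]<\infty$ and solves
\begin{align*}
\T h+Ah=\Gamma(\bar f,h)+\Gamma(h,\psi+f),\qquad h(0)=0.
\end{align*}
Pair this with $\bar\omega_\cc^2h$ and use Theorem \ref{weighted} with $a=pN$. We choose $\ve_1$, depending only on the constants there, so that the term $\Gamma(\bar f,h)$ is absorbed by half of the dissipation. Then
\begin{align}\label{diff}
\frac d{dt}\|\bar\omega_\cc h\|^2\lesssim(1+\lambda_\cc^{2s})\|\bar\omega_\cc h\|^2+\int|h|_2^2\,|\bar\omega_\cc(\psi+f)|_{(\lambda_\cc)}^2\,dx.
\end{align}
Integrate up to $t_0$, use \eqref{B3} and take the supremum over $\cc\ne\infty$:
\begin{align*}
[h]^2\le C_2\big(T+W^{-2s}+W^d\|f\|_X^2\big)[h]^2.
\end{align*}
The choices in step 1 can be made so that this factor is at most $\frac12$. Hence $h=0$. On a shorter interval $[0,T']$ one uses only $t_0\le T'$.

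3. Let $\phi=\psi+f$, so that $\T\phi=\Gamma(\phi,\phi)$. Suppose $\phi(0)\ge0$, and now put $h=\phi_-$. Then $0\le h\le|f|$, $h(0)=0$ and
\begin{align*}
-\Gamma(\phi,\phi)=-Ah+\Gamma(f,h)+\Gamma(h,\phi_+)-\Gamma(\phi_+,\phi_+).
\end{align*}
Since $\phi_+h=0$, formula \eqref{weak} gives $(\Gamma(\phi_+,\phi_+),\bar\omega_\cc^2h)\ge0$; to justify this, approximate $\phi_\pm$ in $D\cap L^2_v$ by nonnegative smooth functions with disjoint supports. Also $|\bar\omega_\cc\phi_+|_{(\lambda_\cc)}\le|\bar\omega_\cc\phi|_{(\lambda_\cc)}$. Lemma \ref{chain}, applied to $\bar\omega_\cc\phi$, thus gives \eqref{diff} again. So $h=0$.
\end{proof}

\section{Global existence}\label{sec5}
In this section $0<\beta<\frac12$. We denote by $\|\cdot\|_k$, $\|\cdot\|_{k,D}$, $\|\cdot\|_{k,D'}$ the norms of $H^k_x$ with values in $L^2_v$, $D$, $D'$.

\subsection{Continuation of regular solutions}

\begin{Thm}\label{global}
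Let $n\ge3d$. If $\|\jv^nf_0\|_k$ is small enough, then \eqref{eq} has a global weak solution $f\in C([0,\infty);L^2_{x,v})$ with $\sup_t\|\jv^nf(t)\|_k\lesssim\|\jv^nf_0\|_k$. The same estimate holds for differences, and $\|f(t)\|_{L^\infty_xL^2_v}\to0$ as $t\to\infty$.
\end{Thm}
\begin{proof}
1. Since $H^k_x$ is an algebra, \eqref{W1} gives
\begin{align}\label{alg}
\|\jv^a\Gamma(g,f)\|_{k,D'}\lesssim\|g\|_k\|\jv^af\|_{k,D}.
\end{align}
As $\nu/2>-d$, we have $|\jv^{a-d}f|_2\le|\jv^af|_D$. For $a\ge d$, moreover, the $L^2$ norm of $f$ outside a large ball is a small multiple of $|\jv^af|_D$. So Theorem \ref{weighted} gives, for $d\le a\le n$ and a large constant $K$,
\begin{align}\label{gard}
-(\jv^aL_\beta f,\jv^af)\ge c|\jv^af|_D^2-K|\1_K\jv^af|_2^2,\qquad\1_K:=\1_{|v|\le K}.
\end{align}
Both \eqref{alg} and \eqref{gard} also hold with $\frac12$ in place of $\beta$.

Let $\varpi=\mu^{1/2-\beta}$. The function $f=f_1+\varpi f_2$ solves \eqref{eq} if
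\begin{align}
\T f_1-L_\beta f_1+K\1_Kf_1&=G_1,\qquad f_1(0)=f_0,\label{sys1}\\
\T f_2-L_{1/2}f_2&=G_2+G_3,\qquad f_2(0)=0,\label{sys2}
\end{align}
where $G_3=K\1_K\varpi^{-1}f_1$ and
\begin{align}\label{sources}
G_1=\Gamma(f_1+\varpi f_2,f_1)+\Gamma(f_1,\varpi f_2),\qquad G_2=\Gamma_{1/2}(f_2,f_2).
\end{align}
Note that $PG_2=0$. Put $\D(g)=\|\jv^d(I-P)g\|_{k,D}^2+\|\nabla_xPg\|_{k-1}^2$ and
\begin{align*}
\|f_1\|_{X_1}^2&=\sum_{j=0}^2\Big(\sup_t(1+t)^j\|\jv^{n-jd}f_1\|_k^2+\int_0^\infty(1+t)^j\|\jv^{n-jd}f_1\|_{k,D}^2\,dt\Big),\\
\|f_2\|_{X_2}^2&=\sup_t\|f_2\|_k^2+\int_0^\infty\D(f_2)\,dt.
\end{align*}
In steps 2 and 3 we regard $G_1$ and $G_2$, with $PG_2=0$, as given.

2. Apply \eqref{gard} to \eqref{sys1} with $a=n-jd$ and multiply by $(1+t)^j$. For $j\ge1$, the derivative of this factor produces a term bounded by the dissipation at level $j-1$. Hence
\begin{align}\label{X1}
\|f_1\|_{X_1}^2\lesssim\|\jv^nf_0\|_k^2+\sum_{j=0}^2\int_0^\infty(1+t)^j\|\jv^{n-jd}G_1\|_{k,D'}^2\,dt.
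\end{align}
Since $n\ge3d$, we also have
\begin{align}\label{decay}
\sup_t(1+t)^2\|f_1\|_k^2+\int_0^\infty(1+t)^2\|f_1\|_k^2\,dt\lesssim\|f_1\|_{X_1}^2.
\end{align}
In particular $\|G_3\|_k$ has norm $O(\|f_1\|_{X_1})$ in $L^1_t\cap L^2_t$.

3. We claim that
\begin{align}\label{X2}
\|f_2\|_{X_2}^2\lesssim\|f_1\|_{X_1}^2+\int_0^\infty\|\jv^dG_2\|_{k,D'}^2\,dt.
\end{align}
We use a compensating function in the manner of Kawashima \cite{Kaw}. Let $g=\widehat f_2(t,\xi)$, $g^\perp=(I-P)g$, $G=G_2+G_3$ and $v_\xi=v\cdot\xi/|\xi|$. By \eqref{F4},
\begin{align}\label{micro}
\partial_t|g|_2^2+c|g^\perp|_D^2\le C|\widehat G_2|_{D'}^2+2|g|_2|\widehat G_3|_2.
\end{align}
Let $\Pi$ be the orthogonal projection onto $\mu^{1/2}$ and let $S=(I-P)v_\xi P$. Since $d\ge2$, the product of $v_\xi$ and a collision invariant is a collision invariant only when the latter factor is constant. Thus $|Sg|_2\gtrsim|(P-\Pi)g|_2$, uniformly in $\xi$ by rotation invariance.

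Put $I_1=\mathrm{Re}(iSg,g)$ and $I_0=\mathrm{Re}(iv_\xi\Pi g,g)$. We use the equation, $PS=0$ and $\Pi v_\xi\Pi=0$. With $\mathcal R=|g|_D(|g^\perp|_D+|\widehat G|_{D'})$, we obtain
\begin{align*}
\partial_tI_1&\le-|\xi|\,|Sg|_2^2+C|\xi|\,|g|_D|g^\perp|_D+C\mathcal R,\\
\partial_tI_0&\le-|\xi|\,|\Pi g|_2^2+C|\xi|\,|g|_D|(I-\Pi)g|_D+C\mathcal R.
\end{align*}
For a small constant $c_1>0$, the functional $\mathcal I=|\xi|\jb\xi^{-2}(I_1+c_1I_0)$ therefore satisfies $|\mathcal I|\lesssim|g|_2^2$ and
\begin{align*}
\partial_t\mathcal I+c\frac{|\xi|^2}{\jb\xi^2}|Pg|_2^2\le C|g^\perp|_D^2+C|\widehat G|_{D'}^2.
\end{align*}
Add a small multiple of this to \eqref{micro}, multiply by $\jb\xi^{2k}$ and integrate. By \eqref{decay}, we get \eqref{X2} without the weight $\jv^d$ in $\D$.

To insert the weight, let $\tilde g=g-\1_{|\xi|\le1}Pg$. Then
\begin{align*}
(\partial_t+i\xi\cdot v-L_{1/2})\tilde g=\widehat G-\1_{|\xi|\le1}\big(P\widehat G+i[\xi\cdot v,P]g\big),
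\end{align*}
and \eqref{gard} gives
\begin{align*}
\partial_t|\jv^d\tilde g|_2^2+c|\jv^d\tilde g|_D^2\lesssim|g^\perp|_D^2+\frac{|\xi|^2}{\jb\xi^2}|Pg|_2^2+|\jv^d\widehat G|_{D'}^2.
\end{align*}
The right-hand side is already controlled, and $|\jv^dg^\perp|_D\lesssim|\jv^d\tilde g|_D$. This proves \eqref{X2}.

4. We estimate the quadratic terms \eqref{sources}. By \eqref{alg} and Lemma \ref{mult},
\begin{align*}
\|\jv^aG_1\|_{k,D'}\lesssim(\|f_1\|_k+\|f_2\|_k)\|\jv^af_1\|_{k,D}+\|f_1\|_k\big(\|f_2\|_k+\D(f_2)^{1/2}\big).
\end{align*}
We also have
\begin{align}\label{quad}
\|\jv^d\Gamma_{1/2}(g,h)\|_{k,D'}\lesssim\|g\|_k\D(h)^{1/2}+\|h\|_k\D(g)^{1/2}.
\end{align}
Indeed, let $g^\flat=\1_{|D_x|\le1}Pg$. Then $\|g-g^\flat\|_k\le\|\jv^d(g-g^\flat)\|_{k,D}\lesssim\D(g)^{1/2}$, so \eqref{alg} handles the pairs $(g,h-h^\flat)$ and $(g-g^\flat,h^\flat)$. The pair $(g^\flat,h^\flat)$ has bounded frequency and contributes at most $C\|g^\flat\|_{L^4_xL^2_v}\|h^\flat\|_{L^4_xL^2_v}$. Since $d\ge2$,
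\begin{align*}
\|g^\flat\|_{L^4_xL^2_v}^2\lesssim\||D_x|^{d/4}g^\flat\|^2\le\|g\|\,\|\nabla_xPg\|,
\end{align*}
and \eqref{quad} follows.

By these bounds and \eqref{decay}, the maps \eqref{sources} come from bounded bilinear maps of $X_1\times X_2$ into the source spaces in \eqref{X1} and \eqref{X2}. The linear system is triangular, so \eqref{X1} and \eqref{X2} bound its solution operator. The contraction principle gives a small solution $(f_1,f_2)\in X_1\times X_2$, Lipschitz in the datum.

5. By \eqref{decay}, $\|f_1(t)\|_k\to0$. The function $y=\|\nabla_xf_2\|_{k-1}^2\lesssim\D(f_2)$ is integrable in time. By \eqref{sys2}, $y'\le C\D(f_2)+C\|G\|_{k,D'}^2$, which is integrable too. Hence $y(t)\to0$. For $0<\delta<1$, splitting at $|\xi|=\delta$ gives
\begin{align*}
\|f_2\|_{L^\infty_xL^2_v}\lesssim\delta^{d/2}\|f_2\|+\delta^{-1}y^{1/2}.
\end{align*}
Let $t\to\infty$ and then $\delta\to0$.
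\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $n=\max\{3d,\kappa_0\}$ and $\kappa=\kappa_0+n$ as in \eqref{param}. Theorem \ref{local} gives a solution on $[0,T]$, and $W,T$ are now fixed. The index $\cc=\infty$ and \eqref{emb} give \eqref{mainest} on this interval, together with
\begin{align*}
\|\jv^nf(T)\|_k\le C\|\jv^\kappa f_0\|_Y.
\end{align*}
The same bounds hold for differences. Theorem \ref{global}, started at time $T$, now proves (1) and the convergence in (3).

For every $t_1\ge T$ we have $\|\jv^{\kappa_0}f(t_1)\|_Y\lesssim\|\jv^nf(t_1)\|_k\le C\ve_0$. If $\ve_0$ is small, Theorem \ref{local} with $n=0$ applies from time $t_1$ on an interval of fixed length, and its solution equals $f$. Thus uniqueness and nonnegativity, which hold on $[0,T]$, extend step by step to all times. \qed

\section{Optimality}\label{sec6}

\subsection{Norm inflation in Sobolev space}
A bump that is narrow in $v$ carries little mass, and it diffuses at a rate proportional to the density of the background. The flow thus multiplies it by a function of $x$, and such products are not bounded in $H^m_x$ when $m\le d/2$.

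\begin{proof}[Proof of Theorem \ref{sharp} (1)]
In this proof $n$ is a large integer. Fix $0\le\phi\in C_c^\infty(\{|v|<1\})$ with $\phi=1$ near $0$.

1. With $\theta$ the angle between $y$ and $\sigma$, define
\begin{align*}
\mathfrak a_n(\eta,y)=n^{-2s}|y|^\gamma\int b\,\big(1-e^{in\eta\cdot(|y|\sigma-y)/2}\big)\,d\sigma.
\end{align*}
Write $\sigma=\cos\theta\,y/|y|+\sin\theta\,\varsigma$ with $\varsigma\perp y$, and $\theta=\bar\theta/n$. Then $n^{-2s}b\,d\sigma=b_n(\bar\theta)\bar\theta^{-1-2s}d\bar\theta d\varsigma$, where $b_n\approx1$ on $(0,n\pi/2]$. We pass to a subsequence along which $b_n$ converges weakly-$*$ in $L^\infty$ to some $b_\infty\approx1$.

After symmetrization in $\varsigma$, the integrand converges to $1-\cos(\bar\theta|y|\eta\cdot\varsigma/2)$. For $|y|\ge1/n$ it is $O(\min\{1,\bar\theta^2|y|^2\jb\eta^2\})$. Hence
\begin{align}\label{symbol}
|\mathfrak a_n(\eta,y)|\1_{|y|\ge1/n}\lesssim|y|^\nu\jb\eta^{2s},\qquad\mathfrak a_n(\eta,y)\to\mathfrak a(\eta,y)\approx|y|^\gamma|y\wedge\eta|^{2s},
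\end{align}
where $\mathfrak a$ is real and even in each variable. Put $\mathfrak A(\eta)=\int\mu(y)\mathfrak a(\eta,y)\,dy\approx|\eta|^{2s}$.

2. Let $\delta,H>0$ and let $\mathcal J\subset(0,\infty)$ be a compact interval. We claim that there are nonnegative $a_1,a_2\in C_c^\infty(\R^d_x)$ with
\begin{align}\label{product}
\|a_1\|_{H^m},\ \|a_2\|_{H^m}\le\delta,\qquad\inf_{\tau\in\mathcal J}\|e^{-\tau a_1}a_2\|_{H^m}\ge H.
\end{align}
The Fourier transform of $\sum_{j=1}^l\phi(2^jx)$ is $O(\jb\xi^{-d}\jb{2^{-l}\xi}^{-1})$, so this sum has $H^{d/2}$ norm $O(\sqrt l)$. For any $A_0>0$ and large $l$, the function $a_2=A_0l^{-1}\sum_{j=1}^l\phi(2^jx)$ thus has $\|a_2\|_{H^m}\le\delta$ and equals $A_0$ on a ball.

Take a nonzero bump $\phi_1\ge0$ supported in that ball. Let $a_1=c_\Omega\Omega^{-m}\phi_1(x)(1+\cos\Omega x_1)$, with $c_\Omega$ chosen so that $\|a_1\|_{H^m}=\delta$. The constants $c_\Omega$ stay bounded as $\Omega\to\infty$. So $e^{-\tau a_1}-1+\tau a_1$ is $O(\Omega^{j-2m})$ in $H^j$ for each integer $j\ge0$, and hence $O(\Omega^{-m})$ in $H^m$. Since $m>0$ and $e^{-\tau a_1}a_2=a_2+A_0(e^{-\tau a_1}-1)$, for large $\Omega$ we get $\|e^{-\tau a_1}a_2\|_{H^m}\ge A_0\tau\delta/2-\delta$ on $\mathcal J$. Taking $A_0$ large proves \eqref{product}.

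3. Define $g_{0,n}\ge0$ by
\begin{align*}
\mu+\mu^{1/2}g_{0,n}=(1+a_1(x))\mu(v)+a_2(x)\,n^{d/2}\phi(nv).
\end{align*}
Then $\|g_{0,n}\|_{L^2_vH^m_x}\le C\delta\le\ve$ for a suitable $\delta$. Suppose that for every $n$ there is a weak solution $f_n$ with this datum and $\|f_n\|_{L^\infty(0,T;L^2_vH^m_x)}\le1/\ve$. For $0\le\tau\le2$ set
\begin{align*}
h_n(\tau,x,v)=(\psi+f_n)(n^{-2s}\tau,x,v),\qquad u_n(\tau,x,w)=n^{-d/2}h_n(\tau,x,w/n).
\end{align*}
Both are bounded in $L^2_{\mathrm{loc}}(d\tau dx;L^2(\R^d))$. Along a subsequence $u_n\rightharpoonup u$. Since $n^{-d/2}\psi(\cdot/n)\rightharpoonup0$, we have $\|u\|_{L^\infty_\tau L^2_wH^m_x}\le1/\ve$.

For $\varphi\in C_c^\infty(\R^d)$, Taylor's formula gives $|\int b(\varphi'-\varphi)d\sigma|\le C_\varphi\jb{v-v_*}^2$. Also $\mu^\beta\mu_*^\beta\lesssim e^{-\beta|v-v_*|^2/4}$ and $\gamma>-d$. Young's inequality then yields $|(\Gamma(g,h),\varphi)|\le C_\varphi|g|_2|h|_2$. By the equation, $h_n(\tau)-h_n(0)\to0$ in distributions, while $h_n(0)\to(1+a_1)\psi$. The $H^m_x$ bound and Rellich's theorem give
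\begin{align}\label{strong}
(h_n,\varphi)\to(1+a_1)(\psi,\varphi)\quad\text{strongly in }L^2_{\mathrm{loc}}(d\tau dx).
\end{align}

4. Let $U_n=\mu^\beta(w/n)u_n$. It converges weakly to $U=\mu^\beta(0)u$, and $U_n(0)\rightharpoonup a_2\phi$. Testing \eqref{boltz} with $\varphi(nv)$ gives, in the weak sense in $(\tau,x)$,
\begin{align}\label{rescaled}
\partial_\tau(U_n,\varphi)+n^{-1-2s}\nabla_x\cdot(U_n,w\varphi)=\iint u_n(w)h_n(v_*)\mathcal K_n(w,v_*)\,dwdv_*.
\end{align}
Here, with $y=w/n-v_*$,
\begin{align*}
\mathcal K_n=\mu^\beta(w/n)\mu^\beta(v_*)k_n(w,y),\qquad k_n(\cdot,y)=-\mathfrak a_n(D_w,y)\varphi.
\end{align*}
For $|y|\le1/n$, Taylor's formula gives $|k_n|\lesssim n^{-2s}|y|^\gamma$. By the Cauchy--Schwarz inequality in $w$ at fixed $y$, this region contributes $O(n^{-\nu-d/2}|u_n|_2|h_n|_2)$, which tends to $0$ in $L^1_{\mathrm{loc}}(d\tau dx)$.

By \eqref{symbol}, $2\nu>-d$ and dominated convergence, $e^{-\beta|y|^2/4}k_n\1_{|y|\ge1/n}$ converges in $L^2(dwdy)$. The substitutions $y=w/n-v_*$ are isometries of $L^2$ that converge strongly. Consequently
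\begin{align*}
\mathcal K_n\1_{|y|\ge1/n}\to-\mu^\beta(0)\mu^\beta(v_*)\,\mathfrak a(D_w,v_*)\varphi\quad\text{in }L^2(dwdv_*).
\end{align*}
Approximate this limit by finite sums of tensor products of test functions and use \eqref{strong}. We can then pass to the limit in \eqref{rescaled}, and we find
\begin{align*}
\partial_\tau U=-(1+a_1(x))\,\mathfrak A(D_w)U,\qquad U(0)=a_2\phi.
\end{align*}
After Fourier transform in $w$ this is an ordinary differential equation, with solution
\begin{align*}
\widehat U(\tau,x,\eta)=e^{-\tau\mathfrak A(\eta)}\,e^{-\tau\mathfrak A(\eta)a_1(x)}a_2(x)\,\widehat\phi(\eta).
\end{align*}
Take a compact annulus, away from $0$, on which $\widehat\phi\ne0$. Let $\mathcal J$ contain $\tau\mathfrak A(\eta)$ for all $\eta$ in this annulus and $1\le\tau\le2$. Neither choice depends on $a_1,a_2$. By \eqref{product}, $\|U(\tau)\|_{L^2_wH^m_x}\ge cH$ for $1\le\tau\le2$, with $c$ independent of $H$. For large $H$ this contradicts the bound on $u$. So one of the $g_{0,n}$ has the required property.
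\end{proof}

\subsection{Focusing}

\begin{proof}[Proof of Theorem \ref{sharp} (2)]
Let $\phi$ be as above, let $t_0$ be small, and put $r_0=t_0^{5/4}$ and
\begin{align*}
\Phi(t,x,v)=\phi\Big(\frac{x+(t_0-t)v}{r_0}\Big)\phi(v),\qquad f_0=\delta\,\Phi(0).
\end{align*}
By \eqref{Y}, $f_0$ is admissible in Theorem \ref{main} for a small $\delta>0$ independent of $t_0$. We have $\T\Phi=0$, $\|\Phi(t)\|^2\approx r_0^d$ and $\|f_0\|_{L^\infty_xL^2_v}\lesssim(r_0/t_0)^{d/2}$. So $f_0\to0$ in $L^2_{x,v}\cap L^\infty_xL^2_v$ as $t_0\to0$.

Since $\|f\|_{L^\infty_{t,x}L^2_v}\le\ve_1$, the unweighted energy estimate bounds $f$ in $L^\infty_tL^2_{x,v}\cap L^2_{t,x}D$ on $[0,1]$ by $C\|f_0\|$. By \eqref{F3}, $\T f$ has the same bound in $L^2_{t,x}D'$. By \eqref{F1},
\begin{align*}
\int_0^{t_0}\!\!\int|\Phi|_D^2\,dxdt\lesssim t_0(t_0/r_0)^{2s}r_0^d=t_0^{1-s/2}r_0^d.
\end{align*}
Testing the equation with $\Phi$ therefore gives
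\begin{align*}
\iint f(t_0)\Phi(t_0)\,dxdv=\delta\|\Phi(0)\|^2+o(r_0^d)\gtrsim\delta r_0^d.
\end{align*}
The left-hand side is at most $Cr_0^d\|f(t_0)\|_{L^\infty_xL^2_v}$. Hence $\|f(t_0)\|_{L^\infty_xL^2_v}\gtrsim\delta$ for all small $t_0$.
\end{proof}

\section{Appendix}

\subsection{Carleman representation and cancellation lemma}
The following facts can be found in \cite{ADVW,AHL}. The measure $B\,d\sigma dv_*dv$ is invariant under the pre-post collisional exchange $(v,v_*)\leftrightarrow(v',v'_*)$. For fixed $v_*,\sigma$, the regular change of variable $v\mapsto v'$ has Jacobian $2^{-d}(1+\cos\theta)\approx1$. Moreover $|v'-v_*|=|v-v_*|\cos\frac\theta2$, and the angle between $v'-v_*$ and $\sigma$ is $\theta/2$. The map $v_*\mapsto v'_*$ has the analogous properties. For $\Phi\ge0$, the Carleman representation gives
\begin{align}\label{carleman}
\iint B\,\Phi(v_*,v',v'_*)\,d\sigma dv_*\approx\int_{\R^d}\int_{\alpha\perp h,\,|\alpha|\ge|h|}\frac{|\alpha|^{\nu+1}}{|h|^{d+2s}}\Phi(v+\alpha-h,v-h,v+\alpha)\,d\alpha dh.
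\end{align}
The cancellation lemma gives, for $\gamma>-d$,
\begin{align}\label{cancel}
\iint B\,(\mu'_*-\mu_*)\,d\sigma dv_*=C_B\,(|\cdot|^\gamma*\mu)(v)=O(\jv^\gamma).
\end{align}

\subsection{Linear theory}\label{lintheory}
Let $\mathcal V=L^2_x(D\cap L^2_v)$.

\begin{Lem}\label{chain}
If $u\in L^2(0,T;\mathcal V)$ and $\T u\in L^2(0,T;\mathcal V')$, then $u\in C([0,T];L^2_{x,v})$ and
\begin{align*}
\frac d{dt}\|u\|^2=2\langle\T u,u\rangle,\qquad\frac d{dt}\|u_-\|^2=-2\langle\T u,u_-\rangle.
\end{align*}
\end{Lem}
\begin{proof}
Mollification in $(t,x)$ and multiplication by a cutoff $\phi(\epsilon v)$ commute with $\T$. By Lemma \ref{mult} and density, they converge strongly to the identity in $L^2_t\mathcal V$ and $L^2_t\mathcal V'$. For the regularized functions both identities follow by integration by parts. The first identity, applied to differences, gives uniform convergence in time in $L^2_{x,v}$; near the endpoints one uses one-sided mollifiers. Since $|u_-|_D\le|u|_D$, the negative parts converge weakly in $L^2_t\mathcal V$. So both identities pass to the limit.
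\end{proof}

Let $\mathcal B$ be one of $A$, $-L_\beta+K\1_K$, $-L_{1/2}$, and let $a\ge0$. By Theorem \ref{weighted}, $\jv^a\mathcal B\jv^{-a}$ is bounded from $\mathcal V$ to $\mathcal V'$, and it is coercive after adding a constant. Suppose $\jv^af_0\in L^2_{x,v}$ and $\jv^aG\in L^2(0,T;\mathcal V')$. The theorem of J.-L. Lions \cite[Chapter III]{Lions}, with test functions in $C_c^\infty([0,T)\times\R^{2d})$, gives a solution of $\T f+\mathcal Bf=G$, $f(0)=f_0$, with $\jv^af\in L^2(0,T;\mathcal V)$. By Lemma \ref{chain}, it is unique and $\jv^af\in C([0,T];L^2_{x,v})$. Derivatives in $x$ commute with these equations.

\begin{thebibliography}{99}
\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000).
\bibitem{AHL} R. Alexandre, F. H\'erau, W.-X. Li, \emph{Global hypoelliptic and symbolic estimates for the linearized Boltzmann operator without angular cutoff}, J. Math. Pures Appl. 126 (2019).
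\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, \emph{The Boltzmann equation without angular cutoff in the whole space}, I, J. Funct. Anal. 262 (2012); II, Anal. Appl. 9 (2011).
\bibitem{AMSY} R. Alonso, Y. Morimoto, W. Sun, T. Yang, \emph{De Giorgi argument for weighted $L^2\cap L^\infty$ solutions to the non-cutoff Boltzmann equation}, arXiv:2010.10065.
\bibitem{Bou} F. Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. 81 (2002).
\bibitem{Caf} R. E. Caflisch, \emph{The fluid dynamic limit of the nonlinear Boltzmann equation}, Comm. Pure Appl. Math. 33 (1980).
\bibitem{CDL} C. Cao, R. Duan, Z. Li, \emph{Time-velocity decay of solutions to the non-cutoff Boltzmann equation in the whole space}, arXiv:2402.02804.
\bibitem{CG} K. Carrapatoso, P. Gervais, \emph{Non-cutoff Boltzmann equation with soft potentials in the whole space}, Pure Appl. Anal. 6 (2024).
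\bibitem{CNY} K. Chen, Q.-H. Nguyen, T. Yang, \emph{Scaling-critical theory for the Boltzmann and Landau equations}, arXiv:2509.14845.
\bibitem{CSZ} X. Chen, S. Shen, Z. Zhang, \emph{Well/ill-posedness of the Boltzmann equation with soft potential}, arXiv:2310.05042.
\bibitem{Deng} D. Deng, \emph{Global existence of non-cutoff Boltzmann equation in weighted Sobolev space}, arXiv:2004.07794.
\bibitem{DS} D. Deng, S. Sakamoto, \emph{Uniqueness and zeroth-order analysis of weak solutions to the non-cutoff Boltzmann equation}, arXiv:2602.15601.
\bibitem{DLSS} R. Duan, S. Liu, S. Sakamoto, R. M. Strain, \emph{Global mild solutions of the Landau and non-cutoff Boltzmann equations}, Comm. Pure Appl. Math. 74 (2021).
\bibitem{DSU} R. Duan, S. Sakamoto, Y. Ueda, \emph{An $L^1_k\cap L^p_k$ approach for the non-cutoff Boltzmann equation in $\R^3$}, arXiv:2209.10815.
\bibitem{GS} P. T. Gressman, R. M. Strain, \emph{Global classical solutions of the Boltzmann equation without angular cut-off}, J. Amer. Math. Soc. 24 (2011).
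\bibitem{HST} C. Henderson, S. Snelson, A. Tarfulea, \emph{Classical solutions of the Boltzmann equation with irregular initial data}, arXiv:2207.03497.
\bibitem{Kaw} S. Kawashima, \emph{The Boltzmann equation and thirteen moments}, Japan J. Appl. Math. 7 (1990).
\bibitem{KL} H. Koch, T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012).
\bibitem{KT} H. Koch, D. Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. 157 (2001).
\bibitem{Lions} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.
\bibitem{MS} Y. Morimoto, S. Sakamoto, \emph{Global solutions in the critical Besov space for the non-cutoff Boltzmann equation}, arXiv:1512.00585.
\bibitem{SS} L. Silvestre, S. Snelson, \emph{Solutions to the non-cutoff Boltzmann equation uniformly near a Maxwellian}, arXiv:2106.03909.
\end{thebibliography}
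\end{document}
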